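\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\begin{document}

\title{Finite Quantum Mechanics with Exactly Local Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum theory with commensurable energies can be restricted to a finite cycle of states, and Carroll has suggested that the world might be such a system.
I ask whether this is compatible with exactly local interactions, and obtain two results.
First, among homogeneous nearest-neighbor lattice theories the commensurable ones are nowhere dense, apart from a few small lattice sizes.
If the couplings share a sign, commensurability forces all terms of the Hamiltonian to commute.
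Second, any theory with two-body interactions can nevertheless be embedded in an inhomogeneous nearest-neighbor chain whose entire spectrum is exactly commensurable.
Throughout its cycle the chain reproduces a prescribed stretch of the original history, forward and then backward, to any desired accuracy.
The number of states grows only polynomially with system size, duration and inverse error.
If ordinary observers outnumber Boltzmann Brains during the prescribed stretch, they do so for all time in the finite theory.
\end{abstract}

\maketitle

\section{Introduction}

Physics is written in the language of the continuum, although no experiment returns more than finitely many digits.
It is natural to wonder whether the continuum is really needed.
Quantum mechanics does not remove it, since even a finite-dimensional Hilbert space contains a continuum of states, through which the Schr\"odinger equation moves smoothly.

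Carroll has pointed out an economical remedy \cite{Carroll}.
Suppose that Hilbert space has finite dimension $D$ and that the energies are commensurable,
\be
E_k=E_0+p_k\epsilon ,\qquad p_k\in\mathbb Z .
\label{comm}
\ee
(We set $\hbar=1$.)
Every state then returns to itself after a time $2\pi/\epsilon$.
Dividing this period into $N$ ticks leaves a finite cycle of states.
Carroll takes $N$ to be the least common multiple of the nonzero $p_k$, which for a non-degenerate spectrum is at least $D-1$.
(For related finite formulations see \cite{MargolusFinite,Banks,Kornyak}.)

Two problems stand between this idea and a model of the world.
One is that real interactions are local.
A local Hamiltonian has few parameters, whereas (\ref{comm}) imposes exponentially many conditions.
The other is that an eternal system with finitely many states threatens to produce most of its observers as random fluctuations, or Boltzmann Brains \cite{DKS}.

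The closest subsequent work is that of Carroll, Diachenko and Dulani \cite{CDD}.
They argue that a commensurable spectrum and a low-entropy initial state can give one dominant entropy excursion per cycle.
They leave open its interpretation in terms of fields in space, and recover locality only approximately, by rounding eigenvalues.
Rounding adds a term that is small but in general nonlocal, and the resulting phase errors can reach order one within a single period.
As for exact locality, Lee, Pilatowsky-Cameo and Choi have proved that local Hamiltonians with resonant spectra have measure zero \cite{Lee}.
That does not settle our question, because a set of measure zero can be dense, as the rational numbers are.

In this paper I first show that tuning the couplings of a familiar homogeneous lattice theory cannot make it commensurable.
I then show that any such theory can be placed inside a larger one that is both exactly local and exactly commensurable, with a proven error bound over the whole cycle.
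That bound also controls the number of Boltzmann Brains.

Both arguments draw on earlier ideas.
Arithmetic obstructions to periodicity are known for a single particle on a graph \cite{Christandl,Godsil}, and for Floquet operators with algebraic entries \cite{Anand}.
The Galois action on momentum has been studied in Heisenberg rings \cite{Milewski}.
The obstruction found here applies to interacting systems with arbitrary real couplings.

The construction uses Feynman's clock \cite{Feynman}, in the parallel form that reduces to free fermions \cite{MargolusParallel,VC,NW,BT,Ciani}.
Its couplings are those of Peres \cite{Peres}, later used for state transfer \cite{Christandl,Albanese}, and its gates form a swap network \cite{Kivlichan}.
None of these ingredients is new.
Peres already obtains equally spaced levels in the sector with one clock particle, and hence a computation that finishes at a sharp time.
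What I add is a nearest-neighbor model that is commensurable in every sector and provably follows a given Hamiltonian at all times.

\section{Commensurability and Homogeneity}
\label{sec:hom}

Let us begin with a ring of $L$ sites, each of finite dimension $q$, and a translation-invariant Hamiltonian
\be
H=\sum_{x\in\mathbb Z_L}h_{x,x+1},\qquad h=\sum_i A_i\otimes B_i ,
\label{ring}
\ee
where $A_i$ and $B_i$ are Hermitian.
On-site terms are included in $h$, and its matrix elements may be tuned separately for each $L$.
A lattice of higher dimension, periodic and homogeneous in one direction, is also of this form, with each transverse slice counted as one site.
We assume that
\be
L\notin\{1,2,3,4,5,6,8,10,12\},
\label{L}
\ee
which is equivalent to there being at least six residues coprime to $L$.

Suppose the spectrum is commensurable.
Shifting and rescaling $h$ will not affect any of the conditions derived below, so we may take the eigenvalues to be integers $p_k$.
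Let $T$ be the translation $T\ket{s_0s_1\cdots s_{L-1}}=\ket{s_1\cdots s_{L-1}s_0}$.
In a joint eigenbasis with $H$, it has eigenvalues $\zeta^{r_k}$, where $\zeta=e^{2\pi i/L}$.
For each $a$ coprime to $L$, define the twisted moment
\be
Z_m(a)=\mathrm{Re}\,\Tr (H^mT^a)=\frac12\sum_k p_k^m\left(\zeta^{ar_k}+\zeta^{-ar_k}\right).
\ee
These numbers lie in the field $\mathbb Q(\zeta)$.
For $g$ coprime to $L$, the field automorphism $\zeta\mapsto\zeta^g$ sends $Z_m(a)$ to $Z_m(ga)$.
The automorphisms therefore permute the values of $Z_m$ transitively.

This restricts how $Z_m$ can depend on $a$.
Suppose that
\be
Z_m(a)=\alpha+\beta f(a),
\label{affine}
\ee
where $\alpha,\beta$ are real and $f$ is a rational-valued function taking at least three values.
Then $\beta$ must vanish.
Otherwise some value $z$ lies strictly between the least and greatest values $z_\mp$, and
\be
z=(1-\lambda)z_-+\lambda z_+ ,\qquad \lambda\in\mathbb Q,\quad 0<\lambda<1 .
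\ee
Apply an automorphism that sends $z$ to $z_+$.
It fixes $\lambda$, and sends $z_-$ and $z_+$ to two distinct values of $Z_m$.
The greatest value would then be a proper average of two distinct values, which is impossible.

Locality lets us compute the dependence on $a$ directly.
Let $b$ be the inverse of $a$ modulo $L$.
Since $Z_m(-a)=Z_m(a)$ we may assume $0<b<L/2$, and by (\ref{L}) there are at least three such $b$.
Relabel the sites by $y=bx$.
Then $T^a$ shifts $y$ by one, while each bond joins $y$ to $y+b$.
For a product of single-site operators,
\be
\Tr\Big[\Big(\bigotimes_y O_y\Big)T^a\Big]=\tr\,(O_0O_1\cdots O_{L-1}),
\label{cycle}
\ee
where $\tr$ is the trace on one site.

In $H^2$, use translation invariance to fix the first bond at $(0,b)$, and let the second be $(y,y+b)$.
By (\ref{cycle}), the pair contributes
\be
\begin{array}{ll}
\sum_{ij}\tr\,(A_iA_jB_iB_j), & \quad 0\le y<b,\\[3pt]
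\sum_{ij}\tr\,(A_iB_iA_jB_j), & \quad b\le y<L-b,\\[3pt]
\sum_{ij}\tr\,(A_iB_jB_iA_j), & \quad L-b\le y<L .
\end{array}
\ee
This includes the cases $y=0,b,L-b$, in which the bonds overlap and operators on a shared site are multiplied in the order of the bonds.
The first and third lines agree, by cyclicity of the trace and the exchange $i\leftrightarrow j$.
Summing over $y$ gives
\be
Z_2=\mathrm{const}+2Lb\,\kappa(h),\qquad
\kappa(h)=\mathrm{Re}\sum_{ij}\tr\big(A_i[A_j,B_i]B_j\big),
\ee
where ``const'' means independent of $b$.
This has the form (\ref{affine}), so commensurability requires
\be
\kappa(h)=0 .
\label{kappa}
\ee

Many standard models have bonds of the form
\be
h=\sum_i J_i\,A_i\otimes A_i+C\otimes 1,
\qquad \text{all } J_i>0 \text{ or all } J_i<0,
\label{onesign}
\ee
with an arbitrary Hermitian on-site term $C$.
In this case $C$ drops out of $\kappa$, because $\tr(A_i[C,A_i])=0$.
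We are left with
\be
\kappa=-\frac12\sum_{ij}J_iJ_j\,\big\|[A_i,A_j]\big\|_2^2 ,
\label{kappa2}
\ee
where $\|O\|_2^2=\tr\,O^\dagger O$.
So (\ref{kappa}) forces the $A_i$ to commute with each other.

The third moment brings in $C$.
Choose a basis with $A_i\ket s=A_i(s)\ket s$, and split $H=H_d+H_o$ into its diagonal and off-diagonal parts.
Here $H_o$ is the sum over sites of the off-diagonal part of $C$.
Both parts commute with $T$, so
\be
\Tr(H^3T^a)=\Tr\big[(H_d^3+3H_d^2H_o+3H_dH_o^2+H_o^3)\,T^a\big].
\ee
Three of these terms are independent of $b$.
The $H_d^3$ term receives contributions only from uniform configurations.
The $H_d^2H_o$ term vanishes, since a cyclic string cannot differ from its shift in exactly one place.
The $H_o^3$ term is constant because $H_o$ is unchanged by relabeling the sites.

In the remaining term, a non-uniform configuration must differ from its shift in exactly two places.
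In the $y$ ordering it therefore consists of an arc of $\ell$ sites in a state $s'$, with the rest in a state $s$.
For each pair $s<s'$ and each $1\le\ell\le L-1$ there are $L$ such configurations, and the diagonal element of $H_o^2T^a$ in each is $2|C_{ss'}|^2$.
The number of bonds joining unequal states is $2\min(\ell,L-\ell,b)$, so the value of $H_d$ is
\be
(\text{terms independent of } b)-\min(\ell,L-\ell,b)\sum_iJ_i\,[A_i(s)-A_i(s')]^2 .
\ee
Now use
\be
\sum_{\ell=1}^{L-1}\min(\ell,L-\ell,b)=b(L-b),\qquad
2\sum_{s<s'}|C_{ss'}|^2[A_i(s)-A_i(s')]^2=\big\|[A_i,C]\big\|_2^2 .
\ee
We obtain
\be
Z_3=\mathrm{const}-3L\,b(L-b)\sum_iJ_i\,\big\|[A_i,C]\big\|_2^2 .
\ee
Since $b(L-b)$ is strictly increasing for $b<L/2$, this again has the form (\ref{affine}).
The sum must vanish, and $C$ commutes with every $A_i$.
We have proved the following.

\medskip
\noindent\textbf{Result 1.}
\emph{Let $L$ satisfy (\ref{L}).
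If the homogeneous Hamiltonian (\ref{ring}) has a commensurable spectrum, then $\kappa(h)=0$.
If in addition $h$ has the form (\ref{onesign}), then all of the operators $A_i$ and $C$ commute with one another.}
\medskip

By (\ref{kappa2}), $\kappa$ is a nonzero quadratic form in $h$ whenever $q\ge2$.
The commensurable models are therefore nowhere dense.
Any $h$ with $\kappa\ne0$ has a neighborhood, the same for every allowed $L$, that contains none of them.

When all terms commute, an operator never spreads beyond its neighboring sites.
Within the class (\ref{onesign}), then, an exactly periodic world is one in which no signal can travel along the ring.
This rules out the transverse-field Ising model, Heisenberg models of any spin, and the truncated Bose-Hubbard model, in any dimension and for all nonzero couplings.
It also rules out a lattice scalar field with any potential, in any truncation where the kinetic energy fails to commute with the field.

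Some restriction on size and range is necessary.
The four-site spin-$\frac12$ Heisenberg ring is commensurable, and so is the long-range Haldane-Shastry chain \cite{HS}.

\section{Discretized Local Quantum Mechanics}
\label{sec:con}

Since we cannot tune these theories into periodicity, let us embed them in something periodic.
The ``target'' will be any collection of $n\ge2$ subsystems of dimension $q$ with two-body interactions,
\be
H_*=\sum_{\mu<\nu}h_{\mu\nu},\qquad \Lambda=\sum_{\mu<\nu}\|h_{\mu\nu}\| .
\label{target}
\ee
One-body terms are absorbed into the $h_{\mu\nu}$.
Any pair may interact, so the models just listed are included in every dimension.
We wish to reproduce the history $\ket{\phi(s)}=e^{-iH_*s}\ket\phi$ for $0\le s\le\tau$.
Fix an integer $M\ge n$, and set
\be
K=2M,\qquad \epsilon=\frac{\pi}{\tau},\qquad \gamma=\frac{n\tau}{2M},\qquad R=\tau\Lambda .
\ee

Consider an open chain of $K$ sites.
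Each carries a clock qubit, which we regard as empty or occupied by a particle.
The sites $M+1,\dots,M+n$ also carry a matter register $\mathbb C^n\otimes\mathbb C^q$, which holds a label $\mu$ and the internal state of the subsystem with that label.

Define a unitary gate $u$ on two adjacent registers as follows.
If their labels $\mu,\nu$ differ, apply $e^{-i\gamma h_{\mu\nu}}$ to their internal states.
Then, whatever the labels, exchange the contents of the registers.
Let $u_x$ be this gate on the bond $(x,x+1)$ when $M<x<M+n$, and let $u_x=1$ otherwise.
Our Hamiltonian is
\be
H=\frac{\epsilon}{2}\sum_{x=1}^{K-1}\sqrt{x(K-x)}\,\big(\sigma^-_x\sigma^+_{x+1}u_x+\mathrm{h.c.}\big)
+\frac{\epsilon(K-1)}{2}\sum_{x=1}^K\sigma_x^+\sigma_x^- ,
\label{H}
\ee
where $\sigma^\pm_x$ create and remove clock particles.
It is time-independent and couples only nearest neighbors.
A particle hopping to the right applies a gate, and a particle hopping to the left applies the inverse.

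To find the spectrum, let $H_0$ be (\ref{H}) with every $u_x$ replaced by the identity.
For a clock configuration $c$ with particles at $y_1>y_2>\dots>y_m$, define
\be
V_c=S_{y_m}\cdots S_{y_2}S_{y_1},\qquad S_y=u_{y-1}\cdots u_2u_1 .
\label{V}
\ee
Suppose that $c'$ is obtained from $c$ by moving a particle from $x$ to an empty site $x+1$.
Its factor $S_x$ becomes $u_xS_x$.
The factors to the left of it in (\ref{V}) contain only gates $u_{x'}$ with $x'\le x-2$, and these commute with $u_x$.
Hence $V_{c'}=u_xV_c$, which says precisely that
\be
H=WH_0W^\dagger,\qquad W=\sum_c\ket c\bra c\otimes V_c .
\label{W}
\ee
No restriction was placed on the clock or the labels, so this identity holds on all of Hilbert space.

A Jordan-Wigner transformation turns $H_0$ into a theory of free fermions.
The one-particle Hamiltonian is $\epsilon(\hat\jmath_1+j)$, where $\hat\jmath_1,\hat\jmath_2,\hat\jmath_3$ are spin matrices with $j=(K-1)/2$, and site $x$ is the state with $\hat\jmath_3=x-M-\frac12$.
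The one-particle levels are $0,\epsilon,\dots,(K-1)\epsilon$.
Every eigenvalue of $H$ is a sum of these, and therefore
\be
e^{-2i\tau H}=1 .
\ee

For the initial state, take the configuration $c_0$ in which sites $1,\dots,M$ are occupied.
Put the labels in the order $1,\dots,n$, and let the internal state be $\ket\phi$.
Since $V_{c_0}=1$, the solution of the Schr\"odinger equation is
\be
\ket{\Psi(t)}=\sum_c\chi_c(t)\,\ket c\otimes V_c\ket{1\cdots n;\phi},\qquad
\chi_c(t)=\bra c e^{-iH_0t}\ket{c_0}.
\label{Psi}
\ee

The state $\ket{c_0}$ fills every level with $\hat\jmath_3<0$.
It is annihilated by the total lowering operator, and its total $\hat\jmath_3$ is $-M^2/2$.
It is thus the lowest-weight vector of a multiplet of spin $M^2/2$.
Up to an overall phase, its evolution gives
\be
\ket{\Psi(t)}=\sum_{k=0}^{M^2}\alpha_ke^{-ik\epsilon t}\ket k,\qquad
\alpha_k^2=2^{-M^2}\binom{M^2}{k},
\label{binom}
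\ee
where the $\ket k$ are orthonormal eigenstates of $H$.
We can now discretize time, with
\be
N=M^2+1,\qquad \delta_t=\frac{2\tau}{N}.
\ee
The system visits exactly $N$ distinct states.
They determine the whole continuous orbit by a discrete Fourier transform, as in Margolus's sampling argument \cite{MargolusFinite}, so the least common multiple is not needed.
Because $\sum_{l=0}^{N-1}e^{2\pi i(k-k')l/N}=0$ for $0<|k-k'|<N$, the average of $\ket\Psi\bra\Psi$ over the ticks equals its average over continuous time.

It remains to see what the matter is doing.
An observable $O$ of subsystem $\mu$ is represented on the chain by $\sum_x(\ket\mu\bra\mu\otimes O)_x$, a sum of single-site operators.
In each term of (\ref{Psi}) the labels are in a definite order.
Sorted by label, the internal state in that term is $G_c\ket\phi$, where $G_c$ is the ordered product of the factors $e^{-i\gamma h_{\mu\nu}}$ applied by $V_c$.
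All correlation functions of these observables at time $t$ are therefore given by the density matrix
\be
\rho(t)=\sum_c|\chi_c(t)|^2\,G_c\ket\phi\bra\phi G_c^\dagger .
\label{rho}
\ee

A clock particle that crosses the whole matter region carries the leftmost subsystem past all the others.
Call this a sweep.
After $n$ sweeps the labels are back in order and every pair has met twice.
Let $F$ be the resulting unitary on the internal states.
For Hermitian operators $Y_l$, the first-order product formula \cite{Childs} states that
\be
\Big\|\prod_le^{-iY_l}-e^{-i\sum_lY_l}\Big\|\le\frac12\sum_{l<l'}\big\|[Y_l,Y_{l'}]\big\|\le\frac12\Big(\sum_l\|Y_l\|\Big)^2 .
\ee
In our case this gives $\|F-e^{-2i\gamma H_*}\|\le2\gamma^2\Lambda^2$.

Let $X\le M$ be the number of particles of $c$ on sites $x>M$.
Those with $x\ge M+n$ have completed a sweep, and at most $n-1$ have not.
Grouping the completed sweeps into $r$ rounds of $n$, we have
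\be
G_c=G'F^r,\qquad 0\le X-nr\le2n .
\ee
The remainder $G'$ comes from at most $2n$ complete or partial sweeps.
Each involves any given pair at most once, so $\|G'-1\|\le2n\gamma\Lambda$.
Since $r\le M/n$, replacing $F^r$ by $e^{-2ir\gamma H_*}$ costs at most $\gamma\Lambda R$.
Finally, $2r\gamma$ differs from $\tau X/M$ by at most $4\gamma$.
Adding the three errors,
\be
\big\|G_c-e^{-iH_*\tau X/M}\big\|\le\gamma\Lambda(R+2n+4)=\frac{nR(R+2n+4)}{2M}.
\label{trot}
\ee
The number $X$ thus tells us how far the target has evolved.

We now need the distribution of $X$.
The clock is in a Slater determinant, whose occupied one-particle subspace has projector
\be
P=e^{-i\epsilon t\hat\jmath_1}(1-Q)\,e^{i\epsilon t\hat\jmath_1},
\ee
where $Q$ projects onto $\hat\jmath_3>0$.
Wick's theorem gives
\be
\langle X\rangle=\tr\,(QP),\qquad \mathrm{Var}\,X=\tr\,(QP)-\tr\,(QPQP)\le M .
\label{var}
\ee

The mean can be estimated with spin coherent states $\ket\Omega$, in the manner of Lieb \cite{Lieb}.
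They satisfy $K\int d\Omega\,\ket\Omega\bra\Omega=1$, where $d\Omega$ is the normalized measure on the sphere.
In the state $\ket\Omega$, the observable $2\hat\jmath_3$ is distributed as a sum of $K-1$ independent signs, each with mean $z=\Omega_3$.
By Hoeffding's inequality \cite{Hoeffding}, this sum has the opposite sign to $z$ with probability at most $e^{-(K-1)z^2/2}$.
Writing $I_Q$ for the indicator function of the northern hemisphere, we get
\be
\int d\Omega\,\big\|(Q-I_Q(\Omega))\ket\Omega\big\|\le\frac12\int_{-1}^1dz\,e^{-(K-1)z^2/4}\le\sqrt{\frac{\pi}{K-1}} .
\ee
The same bound holds for $P$, with $I_P$ the indicator of the southern hemisphere rotated through the angle $\epsilon t$.
Using $QP-I_QI_P=(Q-I_Q)P+I_Q(P-I_P)$, it follows that
\be
\Big|\tr\,(QP)-K\int d\Omega\,I_QI_P\Big|\le2K\sqrt{\frac{\pi}{K-1}}\le4\sqrt{\pi M}.
\label{mean}
\ee
The two hemispheres overlap in a lune that covers a fraction $s(t)/2\tau$ of the sphere, where
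\be
s(t)=\min_{l\in\mathbb Z}|t-2l\tau| .
\label{s}
\ee
Combining (\ref{var}) with (\ref{mean}),
\be
\big\langle\,|X-Ms(t)/\tau|\,\big\rangle\le(1+4\sqrt\pi)\sqrt M\le9\sqrt M .
\label{clock}
\ee

The trace distance between two pure states is at most the norm of their difference, and $\|\phi(s)-\phi(s')\|\le\Lambda|s-s'|$.
Inserting (\ref{trot}) and (\ref{clock}) into (\ref{rho}), and using convexity of the trace norm, we find
\be
\frac12\big\|\rho(t)-\ket{\phi(s(t))}\bra{\phi(s(t))}\big\|_1\le\frac{nR(R+2n+4)}{2M}+\frac{9R}{\sqrt M}.
\ee
Making each term at most $\eta/2$ gives our main conclusion.

\medskip
\noindent\textbf{Result 2.}
\emph{Take any target (\ref{target}), any duration $\tau>0$ and any accuracy $\eta>0$.
With $R=\tau\Lambda$, choose an integer}
\be
M\ge\max\left\{n,\ \left(\frac{18R}{\eta}\right)^2,\ \frac{nR(R+2n+4)}{\eta}\right\}.
\label{M}
\ee
\emph{Every eigenvalue of the nearest-neighbor Hamiltonian (\ref{H}) is an integer multiple of $\pi/\tau$.
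For every initial state $\ket\phi$, the discretized evolution is a cycle of $N=M^2+1$ states.
At every time $t$, the state of the matter is within trace distance $\eta$ of $e^{-iH_*s(t)}\ket\phi$, with $s(t)$ given by (\ref{s}).}
\medskip

For $0\le t\le\tau$ we have $s(t)=t$, so the target is followed in real time.
It then runs backward at the same rate, and the cycle closes exactly.
The error does not grow from one cycle to the next, however chaotic the target may be.

There is no conflict with Result 1, because the chain is open and its couplings vary.
Within the matter region the variation is slight.
The gate is the same on every bond there, and the hopping amplitude changes by a fraction of at most $n^2/M^2$.

\section{Connecting to Cosmology}

Let us first see why the choice of eigenvalues cannot do all the work.
For any non-degenerate spectrum, commensurable or not, the long-time average of the state is the diagonal ensemble $\sum_k|\alpha_k|^2\ket k\bra k$.
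The eigenvalues do not appear in this expression.
Adjusting them at fixed eigenvectors and amplitudes can make large entropy excursions far more frequent, but it leaves the time-averaged Born probability of every macrostate unchanged.
A count of observers weighted by the Born rule therefore needs information about the eigenvectors as well.
In our model that information is supplied by (\ref{W}).

Let $\mathcal O$ and $\mathcal B$ be positive operators on the target that count ordinary observers and Boltzmann Brains, however we choose to define them.
Let $\overline{\mathcal O}$ and $\overline{\mathcal B}$ be their averages over the target history $0\le s\le\tau$.
The average over the ticks of our model equals the continuous average, and $s(t)$ covers $[0,\tau]$ uniformly.
Provided that $\eta\|\mathcal O\|<\overline{\mathcal O}$, Result 2 then implies
\be
\frac{\sum_{l=0}^{N-1}\Tr\,[\mathcal B\rho(l\delta_t)]}{\sum_{l=0}^{N-1}\Tr\,[\mathcal O\rho(l\delta_t)]}
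\le\frac{\overline{\mathcal B}+\eta\|\mathcal B\|}{\overline{\mathcal O}-\eta\|\mathcal O\|}.
\label{census}
\ee
All cycles are identical, so the left side is also the ratio over the entire eternal history.

If ordinary observers dominate the target up to time $\tau$, they dominate the finite theory once $\eta$ is small enough.
This is a modest premise, since the Boltzmann Brain problem arises only from waiting an exponentially long time.
Nothing is assumed about the target at later times.
Nor does $\eta$ need to be as small as the probability of a fluctuation.
It need only be small compared with $\overline{\mathcal O}/\|\mathcal O\|$ and $\overline{\mathcal O}/\|\mathcal B\|$.

Entropy can be treated in the same way.
The quantum Boltzmann entropy of \cite{CDD} is the expectation value of $\sum_w\Pi_w\log d_w$, where $\Pi_w$ projects onto a macrostate of dimension $d_w$.
On the target this operator lies between $0$ and $n\log q$.
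The entropy $S(t)$ of the matter therefore follows the entropy $S_*$ of the target,
\be
|S(t)-S_*(s(t))|\le\eta\,n\log q\qquad\text{for all } t .
\ee
Suppose that $S_*$ rises from a low value to a plateau.
Then the finite theory has one deep minimum per cycle, and any fluctuation not already present in the target can be made smaller than one bit.
This is the pattern of Bang, equilibrium and Crunch that was offered as a speculation in \cite{Carroll}.
The second half of the cycle retraces the first, so observers there have the same records and the opposite arrow of time, as in Gold's cosmology \cite{Gold}.

For a sense of scale, take $n\sim\Lambda\sim10^{122}$ and $\tau\sim10^{65}$ in Planck units, with $\eta=10^{-200}$.
Then (\ref{M}) allows $N<10^{1600}$, to be compared with $N\gtrsim10^{10^{122}}$ in \cite{Carroll}.
The full Hilbert space of the chain is much larger than that of the target.
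But the trajectories for all choices of $\ket\phi$ lie in an invariant subspace of dimension $Nq^n$, to which the clock contributes only a few thousand bits.

\section{Discussion}

A quantum theory can have exactly local interactions and a finite cycle of states, and still contain any chosen stretch of two-body physics without being overrun by fluctuations.
For the standard homogeneous models of Section~\ref{sec:hom}, no adjustment of couplings achieves even the periodicity.
An inhomogeneous clock achieves all of it.

The construction has costs.
It is fine-tuned, and it takes the target and its low-entropy initial state as inputs.
Its fundamental geometry is a line, with the geometry of the target encoded in the gate.
The matter sites have dimension $2nq$, and the couplings are of order $M/\tau$.
Observers are counted only in the matter, the clock being a system of free fermions.
I do not know whether a higher-dimensional target can be treated on its own lattice with bounded couplings, and I have said nothing about gravity.

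The full spectrum is also highly degenerate, although the levels that appear in (\ref{binom}) are distinct.
Indeed, at fixed $n$, $q$, $M$ and $\tau$, neither the spectrum nor the amplitudes $\alpha_k$ depend on $H_*$ or $\ket\phi$.
Worlds with quite different physics share the same list of energies and amplitudes.
This is consistent with the uniqueness of local structure for generic local spectra \cite{CPR}, because ours is far from generic.
But it means that in these models the tensor factorization is additional data, contrary to the minimal ontology favored in \cite{Carroll}.
(See \cite{Stoica} for other arguments to that effect.)

The obstruction has limits of its own.
It concerns the whole spectrum, so a special state might still occupy only commensurable levels.
It also leaves undecided the models outside the class (\ref{onesign}) that satisfy $\kappa=0$.
For spin-$\frac12$ XYZ chains, these are the mixed-sign couplings with $J_xJ_y+J_yJ_z+J_zJ_x=0$.
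Higher twisted moments give further conditions.
It would be interesting to know whether they forbid propagation in every homogeneous, finite-range, exactly periodic theory.

\end{document}
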